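\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\maxpartial}{\textnormal{\textsc{Maximum Partial List $H$-Coloring}}}
\newcommand{\mwis}{\textnormal{\textsc{Maximum Weight Independent Set}}}
\newcommand{\lst}{\textnormal{\texttt{list}}}
\newcommand{\wt}{\textnormal{\texttt{wt}}}
\newcommand{\opt}{\textnormal{\texttt{opt}}}
\newcommand{\blob}{\textnormal{\texttt{blob}}}
\newcommand{\solve}{\textnormal{\textsc{Solve}}}

\title{Maximum Partial List $H$-Coloring on $P_5$-free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
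\maketitle

\begin{abstract}
We give a short proof of the theorem of Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh, Sharma \& Zehavi [arXiv 2024] that, for each fixed loopless graph $H$, \maxpartial\ has a polynomial-time algorithm on $P_5$-free graphs. We break ties so that the optimum is unique, and show that its restriction to the neighborhood of any of its vertices is the optimum of one of polynomially many instances with fewer colors. The only result used without proof is the algorithm for \mwis\ of Lokshtanov, Vatshelle \& Villanger [SODA 2014]. The proof also lowers the running time from $n^{\OO(k^4)}$ to $n^{\OO(k^2)}$, where $k=|V(H)|$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a loopless graph $H$, whose vertices we call \emph{colors}. An instance of \maxpartial\ consists of an $n$-vertex graph $G$, weights $\wt:V(G)\to\mathbb{Q}_{\geq 0}$ and lists $\lst:V(G)\to 2^{V(H)}$. The task is to choose a set $X\subseteq V(G)$ of maximum weight for which each $v\in X$ can be given a color from $\lst(v)$, so that adjacent vertices of $X$ get colors that are adjacent in $H$.

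With full lists, the choice $H=K_k$ gives \textsc{Maximum $k$-Colorable Subgraph}. For $k=1$ this is \mwis, and for $k=2$ it is equivalent to \textsc{Odd Cycle Transversal}.

A graph is \emph{$P_5$-free} if it has no induced path on five vertices. On these graphs, polynomial-time algorithms were found for \mwis\ by Lokshtanov, Vatshelle \& Villanger~\cite{LVV}, and for \textsc{Odd Cycle Transversal} by Agrawal, Lima, Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh \& Sharma~\cite{OCT}. For general $H$, Chudnovsky, King, Pilipczuk, Rz\k{a}\.{z}ewski \& Spirkl~\cite{CKPRS} obtained the running time $n^{\OO(\omega(G))}$, where $\omega(G)$ is the clique number. Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh, Sharma \& Zehavi~\cite{LRSSZ} then gave the following theorem with the bound $n^{\OO(k^4)}$. We give a simpler proof, which also yields a smaller exponent.

\begin{theorem}\label{thm:main}
Let $H$ be a loopless graph on $k$ vertices. There is an $n^{\OO(k^2)}$-time algorithm for \maxpartial\ on $P_5$-free graphs.
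\end{theorem}

Independently of~\cite{LRSSZ}, Henderson, Smith-Roberge, Spirkl \& Whitman~\cite{HSSW} solved the case $H=K_k$, with lists, in polynomial time on the larger class of $(P_5+rK_1)$-free graphs.

Both~\cite{LRSSZ} and~\cite{HSSW} follow the plan of~\cite{OCT}, and so do we: list polynomially many candidates for the components of an optimum, and choose among them by one independent set computation. The difficulty lies in listing the candidates. Both papers guess a dominating set of a component, split its neighborhood into disjoint parts, and solve each part with fewer colors. They must then make the answers compatible, first with each other and then with the other components. The first task takes a guess for every pair of parts and every color. For the second, \cite{LRSSZ} isolates the component by several deletion rules, an analysis of modules and a second dominating set, while~\cite{HSSW} guesses further auxiliary sets.

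Our proof needs no partition, no treatment of pairs of parts and no isolation step. We make the optimum $S$ unique and look at a \emph{single} vertex $v$ of $S$. After guessing $2k$ more vertices, one recursive call returns exactly the restriction of $S$ to the neighborhood of $v$ (Section~\ref{sec:step}). The pieces found for different vertices may overlap, but they are compatible because they are all restrictions of the same $S$. So the candidates are simply unions of $\OO(k)$ pieces (Section~\ref{sec:family}), and Theorem~\ref{thm:main} follows (Section~\ref{sec:proof}).

This use of overlapping pieces is our contribution; the tools are known. Recursing on neighborhoods with fewer colors goes back at least to Ho\`ang, Kami\'nski, Lozin, Sawada \& Shu~\cite{HKLSS}. Lemma~\ref{lem:two} is~\cite[Claim~3.1]{LRSSZ} with a connected set in place of a vertex, and has essentially the same proof. Lists are pruned by inclusion of neighborhoods in~\cite{HSSW}. Breaking ties to make partial solutions agree is a device used, for instance, by Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.{z}ewski \& Seymour~\cite{ACPRS}. We prove everything we use except the algorithm of~\cite{LVV}, on which the earlier proofs also rely.

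\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is the $P_5$-free input graph. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$. We write $N(v)$ and $N[v]$ when $X=\{v\}$. The set $X$ is \emph{connected} if $G[X]$ is nonempty and connected. Running times omit a factor polynomial in the encoding length of the weights.

\paragraph{Colorings.}
We treat both lists and solutions as sets of (vertex, color) pairs. For $A\subseteq V(G)\times V(H)$, let $V(A)$ be the set of vertices occurring in $A$. For a color $a$ and a set $X\subseteq V(G)$, let
\[
A_a=\{u:(u,a)\in A\}\qquad\text{and}\qquad A_{|X}=A\cap(X\times V(H)).
\]
We call $A$ a \emph{coloring} if no vertex occurs in two of its pairs, and $ab\in E(H)$ whenever $(u,a),(x,b)\in A$ and $ux\in E(G)$. Subsets of colorings are colorings. As $H$ has no loops, each color class $A_a$ of a coloring is independent. A coloring $A$ is \emph{connected} if $V(A)$ is.

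\paragraph{Breaking ties.}
Scale $\wt$ to be integral, number the pairs in $V(G)\times V(H)$ from $1$ to $nk$, and give the $i$-th pair $(u,a)$ the weight $w(u,a)=\wt(u)+2^{-i}$. For a coloring $A$, the total weight $w(A)$ has integer part $\wt(V(A))$, and its fractional part determines $A$. Hence every $L\subseteq V(G)\times V(H)$ contains a unique coloring maximizing $w$, which we denote by $\opt(L)$. To solve the input instance it suffices to compute $\opt(L)$ for $L=\{(u,a):a\in\lst(u)\}$. Our recursion changes only $L$; the objects $G$, $H$ and $w$ stay fixed.

\medskip
We need one algorithmic and one structural fact about $P_5$-free graphs.

\begin{proposition}[\cite{LVV}]\label{prop:is}
A maximum weight independent set in a $P_5$-free graph with nonnegative rational vertex weights can be found in polynomial time.
\end{proposition}

\begin{lemma}\label{lem:two}
Let $K$ be a connected set in a $P_5$-free graph and let $I\subseteq N(K)$ be independent. Then some $J\subseteq I$ with $|J|\leq 2$ satisfies $N(I)\setminus N[K]\subseteq N(J)$.
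\end{lemma}

\begin{proof}
Take a minimal $J\subseteq I$ satisfying the inclusion, and suppose that it contains three distinct vertices $u_1,u_2,u_3$. By minimality, for $i\in\{1,2\}$ there is a vertex $x_i\notin N[K]$ whose only neighbor in $J$ is $u_i$. For $j\in\{2,3\}$, let $Q_j$ be a shortest path from $u_1$ to $u_j$ with interior in $K$. It is induced, and it has at least three vertices since $I$ is independent. If $x_1$ and $x_2$ are nonadjacent, then $x_1Q_2x_2$ is an induced path. Otherwise $x_2x_1Q_3$ is an induced path. Both have at least five vertices, a contradiction.
\end{proof}

\section{Inductive step in the neighborhood of one vertex}\label{sec:step}

Let $L\subseteq V(G)\times V(H)$. For $(v,c)\in L$ and $W\subseteq L$, define
\[
L(v,c,W)=\bigl\{(u,a)\in L \;:\; u\in N(v),\ \ ac\in E(H),\ \ N(u)\setminus N[v]\subseteq N(W_a)\bigr\}.
\]
One should think of $(v,c)$ and $W$ as a guessed part of the optimum. The last condition says that coloring $u$ with $a$ puts no constraint outside $N[v]$ that $W$ has not already put there. Since $H$ has no loops, the color $c$ does not occur in $L(v,c,W)$.

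\begin{lemma}\label{lem:step}
Let $S=\opt(L)$ and $(v,c)\in S$. There is a set $W\subseteq S$ with $|W|\leq 2k$ such that
\[
S_{|N(v)}=\opt(L(v,c,W)).
\]
\end{lemma}

\begin{proof}
Define $W\subseteq S$ by letting $W_a$, for each color $a$, be the set $J$ that Lemma~\ref{lem:two} gives for $K=\{v\}$ and $I=S_a\cap N(v)$. Then $|W|\leq 2k$ and $S_{|N(v)}\subseteq L(v,c,W)$. So $T=\opt(L(v,c,W))$ satisfies $w(T)\geq w(S_{|N(v)})$.

We claim that $S'=(S\setminus S_{|N(v)})\cup T$ is a coloring. It is the union of two colorings with disjoint vertex sets, so only the edges between them need checking. Let $ux\in E(G)$, where $(u,a)\in T$, $(x,b)\in S$ and $x\notin N(v)$. If $x=v$, then $b=c$, and $ac\in E(H)$ by the definition of $L(v,c,W)$. Otherwise $x\in N(u)\setminus N[v]\subseteq N(W_a)$. Thus $x$ has a neighbor in $W_a\subseteq S_a$, and $ab\in E(H)$ because $S$ is a coloring.

So $S'\subseteq L$ is a coloring with $w(S')\geq w(S)$. By uniqueness $S'=S$, that is, $T=S_{|N(v)}$.
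\end{proof}

\section{Constructing a family that contains the components of the optimum}\label{sec:family}

Define the family of \emph{pieces}
\[
\mathcal{F}(L)=\bigl\{\,\{(v,c)\}\cup\opt(L(v,c,W)) \;:\; (v,c)\in L,\ W\subseteq L,\ |W|\leq 2k\,\bigr\}.
\]
Let $\mathcal{C}(L)$ consist of those unions of at most $4k+1$ pieces that are connected colorings. All its members are subsets of $L$.

\begin{lemma}\label{lem:family}
Let $S=\opt(L)$, and let $C$ be the vertex set of a component of $G[V(S)]$. Then $S_{|C}\in\mathcal{C}(L)$.
\end{lemma}

\begin{proof}
We first find a set $D\subseteq C$ with $|D|\leq 4k+1$ and $C\subseteq N[D]$. (Such a set is also provided by a theorem of Bacs\'o \& Tuza~\cite{BT}, but Lemma~\ref{lem:two} suffices.) In this paragraph, distances and neighborhoods are taken in $G[C]$. Fix $z\in C$, and let $B_i$ be the set of vertices at distance at most $i$ from $z$. Shortest paths are induced, so $B_3=C$. For $i\in\{0,1\}$, apply Lemma~\ref{lem:two} to $K=B_i$ and each of the $k$ independent sets $S_a\cap N(B_i)$. This gives at most $2k$ vertices whose neighborhoods cover $B_{i+2}\setminus B_{i+1}$. Let $D$ consist of these vertices, for both values of $i$, together with $z$, for which $N[z]=B_1$.

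Since $C$ is a component of $G[V(S)]$, in $G$ we have $N[D]\cap V(S)=C$. Therefore $S_{|C}=\bigcup_{v\in D}S_{|N[v]}$. By Lemma~\ref{lem:step}, each $S_{|N[v]}$ in this union is a piece. As $S_{|C}$ is a connected coloring, it belongs to $\mathcal{C}(L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} by finding an independent set in the blob graph}\label{sec:proof}

Two vertex sets \emph{touch} if they intersect or an edge of $G$ joins them. For a family $\mathcal{C}$ of connected colorings, the \emph{blob graph} $G^{\blob}_{\mathcal{C}}$ has vertex set $\mathcal{C}$, and distinct $A,A'\in\mathcal{C}$ are adjacent if $V(A)$ and $V(A')$ touch. The vertex $A$ has weight $w(A)$. The next fact is due to Gartland, Lokshtanov, Pilipczuk, Pilipczuk \& Rz\k{a}\.{z}ewski; we include its proof.

\begin{proposition}[\cite{GLPPR}]\label{prop:blob}
The graph $G^{\blob}_{\mathcal{C}}$ is $P_5$-free.
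\end{proposition}

\begin{proof}
Otherwise $G$ has connected sets $X_1,\dots,X_5$ such that $X_i$ and $X_j$ touch exactly when $|i-j|\leq 1$. Their union is connected, so it contains an induced path from a vertex of $X_1$ to a vertex of $X_5$. Label each vertex of this path with the index of a set containing it, using $1$ and $5$ for the two ends. Consecutive labels differ by at most one. So the path has at least five vertices, a contradiction.
\end{proof}

\begin{algorithm}[ht]
\caption{$\solve(L)$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A set $L\subseteq V(G)\times V(H)$
\ENSURE The coloring $\opt(L)$
\STATE Let $\mathcal{F}$ consist of the sets $\{(v,c)\}\cup\solve(L(v,c,W))$, over all $(v,c)\in L$ and all $W\subseteq L$ with $|W|\leq 2k$.
\STATE Let $\mathcal{C}$ consist of those unions of at most $4k+1$ members of $\mathcal{F}$ that are connected colorings.
\STATE Find a maximum weight independent set $\mathcal{I}$ in $G^{\blob}_{\mathcal{C}}$, using Propositions~\ref{prop:is} and~\ref{prop:blob}.
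\RETURN the union of the members of $\mathcal{I}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Algorithm~\ref{alg:main} returns $\opt(L)$, by induction on the number of colors occurring in $L$. If $L=\emptyset$, it makes no recursive call and returns $\emptyset$. Otherwise each $L(v,c,W)$ is a subset of $L$ that has lost the color $c$. By induction, $\mathcal{F}=\mathcal{F}(L)$, and hence $\mathcal{C}=\mathcal{C}(L)$.

The members of $\mathcal{I}$ are colorings contained in $L$, and no two of their vertex sets touch. So their union is a coloring contained in $L$, and its weight equals that of $\mathcal{I}$. By Lemma~\ref{lem:family}, the restrictions of $\opt(L)$ to its components form an independent set of weight $w(\opt(L))$ in $G^{\blob}_{\mathcal{C}}$. The returned coloring therefore has weight at least $w(\opt(L))$, so it is $\opt(L)$.

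For the running time, let $q=(nk+1)^{2k+1}$. Each call makes at most $q$ recursive calls and the recursion has depth at most $k$, so there are $\OO(q^k)$ calls in total. Apart from recursing, a call forms at most $(q+1)^{4k+1}$ unions, tests each directly against the definition of a connected coloring, and applies Proposition~\ref{prop:is} to a graph with at most that many vertices. This takes $q^{\OO(k)}$ time. The total time is thus $q^{\OO(k)}$, which is $n^{\OO(k^2)}$ when $n>k$. When $n\leq k$, we instead try all $(k+1)^n\leq 2^{k^2}$ partial assignments of colors.
\end{proof}

\end{document}
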